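\documentclass{amsart}
\usepackage{mathtools, amssymb, mathrsfs, hyperref}

\numberwithin{equation}{section}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathscr{B}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rt}{\mathrm{t}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\kvar}{\mathrm{K}_{0}(\mathrm{Var}_{k})}
\newcommand{\kstack}{\mathrm{K}_{0}(\mathrm{Stack}_{k})}

\begin{document}

\title[The motivic class of $\cB\SO_n$ by Gaussian elimination]{The motivic class of $\cB\SO_n$\\ by Gaussian elimination}
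\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Talpo and Vistoli proved that, in the Grothendieck ring of stacks, the classes of a split special orthogonal group and of its classifying stack are inverse to each other. We give a short proof, based on Gaussian elimination and the orbit--stabilizer formula, that does not require computing either class.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$. An affine algebraic group $G$ over $k$ and its classifying stack have classes $\{G\}$ and $\{\cB G\}$ in Ekedahl's Grothendieck ring of stacks $\kstack$ \cite{ekedahl}. For connected $G$ one can ask whether $\{\cB G\} = \{G\}^{-1}$.

The answer is yes if all $G$-torsors are Zariski-locally trivial, as happens for $\GL_n$ and $\SL_n$. Under mild assumptions on $k$ it is also yes for $\mathrm{PGL}_2$ and $\mathrm{PGL}_3$ (D.~Bergh \cite{bergh}) and for $G_2$, $\mathrm{Spin}_7$ and $\mathrm{Spin}_8$ (R.~Pirisi and M.~Talpo \cite{pirisi-talpo}). It is no for certain non-split tori (F.~Scavia \cite{scavia}).

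This note gives a new proof of the following result of M.~Talpo and A.~Vistoli \cite{talpo-vistoli}. The odd-dimensional case goes back to A.~Dhillon and M.~Young \cite{dhillon-young}.

\begin{maintheorem}
If $\operatorname{char} k \neq 2$, then every non-degenerate split quadratic form $q$ over $k$ satisfies
\[
\{\cB\SO(q)\} = \{\SO(q)\}^{-1}
\]
in $\kstack$.
\end{maintheorem}

The proof in \cite{talpo-vistoli} stratifies the standard representation and determines the stabilizers. It treats the isotropic vectors with a formula for classifying stacks of semidirect products, and the others with an auxiliary double cover. The outcome is a system of recursions for $\{\cB\rO_n\}$ and $\{\cB\SO_n\}$, depending on the parity of $n$. These are solved, and the solution is compared with the formula for $\{\SO_n\}$ from \cite{behrend-dhillon}.

We argue instead with the variety $X_n$ of symmetric matrices that have the same determinant as $q$. The theorem follows from the identity $\{\SL_n\} = \{X_n\}\{\SO_n\}$. Gaussian elimination cuts $X_n$ into products of split tori and affine spaces, in a way that does not depend on the field, and the Bruhat decomposition does the same for the two groups. So we only have to check an identity of polynomials. This can be done by counting points over $\FF_p$, where it is the orbit--stabilizer formula. There is no recursion to solve, no stack to stratify, and no need to know $\{\cB\rO_n\}$ first. The explicit formulas of \cite[Theorem~3.1]{talpo-vistoli} are recovered afterwards, in Corollary~\ref{cor:formulas}.

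The ingredients have all appeared before. Dhillon and Young use the variety of invertible symmetric matrices to compute $\{\cB\rO_n\}$. Its class had been found by P.~Belkale and P.~Brosnan \cite{belkale-brosnan}, who lifted a recursion of J.~MacWilliams \cite{macwilliams} from finite fields. Symmetric Gaussian elimination is classical, and underlies the description of Borel orbits of symmetric matrices by involutions (see \cite{bagno-cherniavsky}). Its two kinds of pivots correspond to the two kinds of vectors in \cite{talpo-vistoli}, and R.~Field \cite{field} used a similar partition to compute the Chow ring of $\GL_{2m}/\SO_{2m}$. Finally, the idea that it is enough to show that $\{G\}$ and $\{\cB G\}$ are rational functions of $\{\AA^1\}$ is in \cite[\S 2.2]{bergh} and \cite[Proposition~2.3]{pirisi-talpo}. There it rests on Ekedahl's Euler characteristic with values in Galois representations, which we replace by an elementary count.

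\section{Preliminaries on Grothendieck rings}

From now on all fields have characteristic different from $2$, and $p$ denotes an odd prime. We write $\kvar$ for the Grothendieck ring of varieties, and $\LL = \{\AA^1\}$. There is a natural homomorphism $\kvar \to \kstack$, and the elements $\LL$ and $\LL^i - 1$ for $i \geq 1$ are invertible in $\kstack$ \cite[Theorem~1.2]{ekedahl}. We need one more standard fact: if $H = \GL_n$ or $\SL_n$ acts on a $k$-scheme $Y$ of finite type, then $\{H\}$ is invertible in $\kstack$ and
\begin{equation}\label{eq:special}
\{[Y/H]\} = \{Y\}\{H\}^{-1}
\end{equation}
(see \cite[Propositions~1.1 and~1.4]{ekedahl} or \cite[Corollary~2.4]{bergh}).

Let $S_n$ be the scheme of invertible symmetric $n\times n$ matrices, and let $S_{n,c} \subseteq S_n$ be the closed subscheme where the determinant equals $c$.

\begin{proposition}\label{prop:quotient}
Let $q$ be a non-degenerate quadratic form on $k^n$, where $n \geq 1$, with Gram matrix $M$, and set $c = \det M$. Then
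\[
\{\cB\rO(q)\} = \{S_n\}\{\GL_n\}^{-1}
\quad\text{and}\quad
\{\cB\SO(q)\} = \{S_{n,c}\}\{\SL_n\}^{-1}\,.
\]
If $k$ is finite, then $|\SL_n(k)| = |S_{n,c}(k)|\cdot|\SO(q)(k)|$.
\end{proposition}

\begin{proof}
Let $\GL_n$ act on $S_n$ by $A\cdot g = g^{\rt}Ag$. The stabilizer of $M$ is $\rO(q)$. An invertible symmetric matrix $A$ over a $k$-scheme is \'etale-locally of the form $g^{\rt}Mg$: diagonalize $A$ and $M$, and extract square roots of the diagonal entries. If $\det A = c$, then $(\det g)^2 = 1$, so locally $\det g = \pm 1$. Multiplying $g$ on the left by a reflection in $\rO(q)$ if necessary, we may assume that $\det g = 1$. Hence $[S_n/\GL_n] \simeq \cB\rO(q)$ and $[S_{n,c}/\SL_n] \simeq \cB\SO(q)$, and \eqref{eq:special} applies.

Over a finite field, two non-degenerate forms are isometric if and only if they have the same dimension and the same determinant modulo squares \cite[Chapter~IV, \S 1.7]{serre}. So for $A \in S_{n,c}(k)$ the matrix $g$ above can be chosen over $k$. Thus $\SL_n(k)$ acts transitively on $S_{n,c}(k)$, and the last assertion is the orbit--stabilizer formula.
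\end{proof}

Call a scheme $Y$ of finite type over $\ZZ[1/2]$ \emph{polynomial} if there is a single $f_Y \in \ZZ[t]$ such that $\{Y_k\} = f_Y(\LL)$ in $\kvar$ for every field $k$. Counting points is a ring homomorphism $\mathrm{K}_0(\mathrm{Var}_{\FF_p}) \to \ZZ$ that sends $\LL$ to $p$, so in this case
\begin{equation}\label{eq:count}
f_Y(p) = |Y(\FF_p)| \quad\text{for all } p\,.
\end{equation}

Let $J$ be the $n \times n$ matrix with ones on the antidiagonal and zeros elsewhere, and let $\SO_n$ be its special orthogonal group over $\ZZ[1/2]$. A non-degenerate split form $q$ of dimension $n$ is isometric to a scalar multiple of $v \mapsto v^{\rt}Jv$, so $\SO(q) \simeq \SO_n$ over $k$.

\begin{proposition}\label{prop:bruhat}
The schemes $\GL_n$, $\SL_n$ and $\SO_n$ are polynomial.
\end{proposition}

\begin{proof}
Consider a split connected reductive group over a field, of rank $\rho$, with $N$ positive roots, Weyl group $W$ and length function $\ell$. By the Bruhat decomposition \cite[Chapter~21]{milne}, it is the disjoint union of locally closed subschemes isomorphic to $\gm^{\rho} \times \AA^{N + \ell(w)}$, for $w \in W$. For our three groups these data do not depend on the field.
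\end{proof}

\section{The proof}

Let $n \geq 1$ and $m = \lfloor n/2 \rfloor$, so that $\det J = (-1)^m$. Set $X_n = S_{n,(-1)^m}$.

\begin{theorem}\label{thm:main}
We have $\{\SL_n\} = \{X_n\}\{\SO_n\}$ in $\kvar$. Consequently
\[
\{\cB\SO_n\} = \{\SO_n\}^{-1}
\]
in $\kstack$.
\end{theorem}

The geometry is contained in the following form of Gaussian elimination.

\begin{lemma}\label{lem:gauss}
The scheme $S_n$ is a finite disjoint union of locally closed pieces of the form $\gm^r \times \gm^s \times \AA^d$, with $r + 2s = n$, on which
\[
\det = (-1)^s\, x_1 \cdots x_r\, (y_1 \cdots y_s)^2\,,
\]
where the $x_i$ and the $y_i$ are the coordinates of $\gm^r$ and $\gm^s$. The list of triples $(r,s,d)$, with multiplicities, does not depend on $k$.
\end{lemma}

\begin{proof}
We use induction on $n$, starting from the point $S_0$. For $1 \leq j \leq n$, let $Z_j \subseteq S_n$ be the locus of matrices $A$ whose first row has its first non-zero entry in position $j$. These loci are locally closed and partition $S_n$. If $j > 1$, move row and column $j$ to the second position. Then we can write $A \in Z_j$ as
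\[
A = \begin{pmatrix} P & R \\ R^{\rt} & D \end{pmatrix},
\qquad
P = (x) \ \text{ if } j = 1,
\qquad
P = \begin{pmatrix} 0 & y \\ y & z \end{pmatrix} \ \text{ if } j > 1\,.
\]
The condition on the first row says that $x$, respectively $y$, is invertible, and that certain entries of $R$ vanish. So $(P,R)$ ranges over $\gm \times \AA^e$, where $e$ depends only on $n$ and $j$.

For fixed $(P,R)$, the map $D \mapsto A' = D - R^{\rt}P^{-1}R$ is a translation of the space of symmetric matrices, and $\det A = \det P \cdot \det A'$. Therefore $A \mapsto (P,R,A')$ gives isomorphisms
\[
Z_1 \simeq \gm \times \AA^e \times S_{n-1}
\qquad\text{and}\qquad
Z_j \simeq \gm \times \AA^e \times S_{n-2} \quad (j > 1)\,,
\]
under which $\det A$ becomes $x \det A'$ and $-y^2 \det A'$ respectively. Now apply the inductive hypothesis to $A'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On a piece as in Lemma~\ref{lem:gauss}, the equation of $X_n$ is
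\[
x_1 \cdots x_r\,(y_1 \cdots y_s)^2 = (-1)^{m-s}\,.
\]
If $r > 0$ we solve for $x_1$, and get a copy of $\gm^{r+s-1} \times \AA^d$. If $r = 0$, then $s = m$ and the equation reads $y_1 \cdots y_s = \pm 1$, so we get two copies of $\gm^{s-1} \times \AA^d$. Hence $X_n$ is polynomial, as are $\SL_n$ and $\SO_n$ by Proposition~\ref{prop:bruhat}.

By \eqref{eq:count} and the last assertion of Proposition~\ref{prop:quotient}, the polynomials $f_{\SL_n}$ and $f_{X_n}f_{\SO_n}$ agree at every odd prime, so they are equal. Evaluating at $\LL$ gives $\{\SL_n\} = \{X_n\}\{\SO_n\}$. Since $\{\cB\SO_n\} = \{X_n\}\{\SL_n\}^{-1}$ by Proposition~\ref{prop:quotient}, we conclude that $\{\cB\SO_n\}\{\SO_n\} = 1$.
\end{proof}

This proves the theorem in the introduction. Closed formulas can now be read off from the orders of the finite orthogonal groups.

\begin{corollary}[\cite{dhillon-young}, {\cite[Theorem~3.1]{talpo-vistoli}}]\label{cor:formulas}
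Let $q$ be any non-degenerate quadratic form of dimension $n$ over $k$. If $n = 2m+1$, then
\[
\{\cB\rO(q)\} = \{\cB\SO(q)\} = \LL^{-m^2}\prod_{i=1}^{m}(\LL^{2i}-1)^{-1}\,.
\]
If $n = 2m$, then
\[
\{\cB\rO(q)\} = \LL^{-m^2+2m}\prod_{i=1}^{m}(\LL^{2i}-1)^{-1}\,,
\]
and $\{\cB\SO(q)\} = (1+\LL^{-m})\{\cB\rO(q)\}$ when $q$ is split.
\end{corollary}

\begin{proof}
The special orthogonal group of a non-degenerate form over $\FF_p$ has order
\[
p^{m^2}\prod_{i=1}^{m}(p^{2i}-1)
\qquad\text{or}\qquad
p^{m^2-m}(p^m - \varepsilon)\prod_{i=1}^{m-1}(p^{2i}-1)
\]
according as $n = 2m+1$ or $n = 2m$, where $\varepsilon = 1$ for the split form and $\varepsilon = -1$ for the non-split one; the orthogonal group is twice as large \cite[Chapter~11]{taylor}. By Proposition~\ref{prop:bruhat} and \eqref{eq:count}, the class $\{\SO_n\}$ is obtained by setting $\varepsilon = 1$ and replacing $p$ with $\LL$.

If $n$ is odd, every piece in Lemma~\ref{lem:gauss} has $r > 0$. Solving for $x_1$ shows that $\{S_{n,c}\} = \{X_n\}$ for all $c \in k^{\times}$, and that $\{S_n\} = (\LL-1)\{X_n\}$. Since $\{\GL_n\} = (\LL-1)\{\SL_n\}$, Proposition~\ref{prop:quotient} and Theorem~\ref{thm:main} give $\{\cB\rO(q)\} = \{\cB\SO(q)\} = \{\SO_n\}^{-1}$, as claimed.

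If $n = 2m$, then $\GL_n(\FF_p)$ has two orbits on $S_n(\FF_p)$, the split and the non-split forms. Hence
\[
|S_n(\FF_p)|
= \frac{|\GL_n(\FF_p)|}{2\,|\SO_n(\FF_p)|}\Bigl(1 + \frac{p^m-1}{p^m+1}\Bigr)
= \frac{|\GL_n(\FF_p)|}{|\SO_n(\FF_p)|}\cdot\frac{p^m}{p^m+1}\,.
\]
The scheme $S_n$ is polynomial by Lemma~\ref{lem:gauss}, so clearing denominators and using \eqref{eq:count} we get $(\LL^m+1)\{S_n\}\{\SO_n\} = \LL^m\{\GL_n\}$. By Proposition~\ref{prop:quotient} and Theorem~\ref{thm:main}, this says that
\[
(1+\LL^{-m})\{\cB\rO(q)\} = \{\SO_n\}^{-1} = \{\cB\SO_n\}\,,
\]
which gives the two remaining formulas.
\end{proof}

\begin{remark}
The same pieces determine $\{\cB\SO(q)\}$ when $q$ has dimension $2m$ and is not split, a case that \cite{talpo-vistoli} does not treat. Let $c$ be the determinant of a Gram matrix of $q$, and set $E = \spec k[u]/(u^2 - (-1)^m c)$. Let $\alpha$ and $\beta$ be the sums of $(\LL-1)^{r+s-1}\LL^d\{\SL_n\}^{-1}$ over the pieces with $r > 0$ and $r = 0$ respectively. Taking $u = y_1\cdots y_s$ as a coordinate, we see that $S_{n,c}$ meets a piece with $r = 0$ in $E \times \gm^{s-1} \times \AA^d$. Thus $\{\cB\rO(q)\} = \alpha + \beta$ and $\{\cB\SO(q)\} = \alpha + \{E\}\beta$. The split case, where $\{E\} = 2$, shows that $\beta = \LL^{-m}(\alpha+\beta)$. Therefore
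\[
\{\cB\SO(q)\} = \bigl(1 + (\{E\}-1)\LL^{-m}\bigr)\{\cB\rO(q)\}\,.
\]
We do not claim that this class is inverse to $\{\SO(q)\}$, since the proof of Proposition~\ref{prop:bruhat} requires the group to be split.
\end{remark}

\end{document}
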